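\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal T(S)}
\newcommand{\TC}{\overline{\mathcal T(S)}}
\newcommand{\mcg}{\mathcal{MCG}(S)}
\newcommand{\ML}{\mathcal{ML}(S)}
\newcommand{\PML}{\mathcal{PML}(S)}
\newcommand{\dL}{d_{\mathrm{Th}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}

\begin{document}

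\title{The Thurston compactification determines the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsh proved that the horofunction compactification of the Thurston metric is the Thurston compactification. We prove a converse. Outside an explicit finite list of surfaces, a proper invariant length metric on Teichm\"uller space whose normalized distance functions extend H\"older continuously to the Thurston compactification equals a multiple of the Thurston metric plus a term $f(y)-f(x)$. With no regularity assumption, and in every complexity at least two, we show that the Thurston compactification is not the horofunction compactification of any symmetric invariant length metric. The first result rests on a classification of the real H\"older cocycles of the mapping class group over the Thurston boundary.
\end{abstract}

\maketitle

\section{Introduction}

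Throughout, $S=S_{g,p}$ is an oriented surface of genus $g$ with $p$ punctures and positive complexity $3g-3+p$, and $\Gamma$ is a finite-index subgroup of the mapping class group $\mcg$. Thurston used hyperbolic lengths to give the Teichm\"uller space $\T$ both a compactification $\TC=\T\sqcup\PML$ \cite{FLP79} and an asymmetric metric \cite{Thu86},
\[ \dL(x,y)=\log\max_{\lambda\in\ML\setminus\{0\}}\frac{\ell_y(\lambda)}{\ell_x(\lambda)}. \]

Every proper geodesic metric $d$ on $\T$ has a \emph{horofunction compactification}. One fixes a basepoint $b$ and takes the closure of the family of functions
\[ \Phi_z(x)=d(x,z)-d(b,z),\qquad z\in\T. \]
Walsh \cite{Wal14} proved that for $\dL$ the result is $\TC$. The classical symmetric metrics behave differently in complexity at least two. For the Teichm\"uller metric one obtains the Gardiner--Masur compactification \cite{LiS14}, which is not Thurston's \cite{GM91}. The action of $\mcg$ does not even extend continuously to the visual spheres of the Teichm\"uller and Weil--Petersson metrics \cite{Ker80,Bro05}. Recently Jyothis and Tao \cite{JT26} compared the Thurston and Teichm\"uller metrics on $\PML$ by means of Karlsson's stars at infinity \cite{Kar05}. For the Thurston metric they showed, extending work of Liu and Shi, that the star of $[\xi]$ is the zero set $\{[\eta]: i(\xi,\eta)=0\}$. For the Teichm\"uller metric they showed that it can be strictly larger.

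Each of these results tests one given metric against the Thurston boundary. We study the inverse problem: \emph{which invariant metrics have the Thurston compactification as their horofunction compactification?}

Our main theorem says that, in the H\"older category, Thurston's is essentially the only one. Metrics are allowed to be asymmetric, and are assumed to induce the usual topology. H\"older continuity on $\TC$ refers to the uniform distance between normalized length functions; see Section \ref{sec:background}. We call $S$ \emph{large} if $3g-3+p\ge4$ and $S\ne S_{2,1}$. This includes all closed surfaces of genus at least three.

\begin{introthm}\label{thm:A}
Let $S$ be large and let $d$ be a proper $\Gamma$--invariant length metric on $\T$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $x\in\T$, the function $z\mapsto d(x,z)-d(b,z)$ extends to a H\"older continuous function on $\TC$.
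\item[(ii)] There are $\kappa>0$ and a continuous function $f\colon\T\to\RR$ such that
\[ d(x,y)=\kappa\,\dL(x,y)+f(y)-f(x)\qquad\text{for all }x,y\in\T. \]
\end{itemize}
When $\Gamma=\mcg$, the function $f$ descends to moduli space.
\end{introthm}

The term $f(y)-f(x)$ is unavoidable, since it changes neither the unparametrized geodesics nor the horofunction compactification. We do not assume that $d$ is Finsler, that it is comparable to a known metric, or that distinct laminations give distinct horofunctions. Condition (i) is used only at infinity, yet (ii) is an exact formula on all of $\T$. Nothing like this holds in negative curvature. All negatively curved metrics on a closed surface have the same circle at infinity, with H\"older Busemann functions.

Our second theorem shows that the asymmetry of the Thurston metric is forced by the compactification. It needs neither H\"older continuity nor completeness.

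\begin{introthm}\label{thm:B}
Let $S$ have complexity at least two and let $d$ be a symmetric $\Gamma$--invariant length metric on $\T$. If $z\mapsto d(x,z)-d(b,z)$ extends continuously to $\TC$ for every $x$, then each of these extensions is constant on $\PML$. In particular, $\TC$ is not the horofunction compactification of $d$.
\end{introthm}

This applies to every invariant Riemannian or reversible Finsler metric. The complexity bound is sharp, as the Teichm\"uller metric of the once-punctured torus shows.

Behind Theorem \ref{thm:A} is a rigidity property of the boundary action. A \emph{H\"older cocycle} over an invariant set $X\subset\TC$ is a map $c\colon\Gamma\times X\to\RR$ such that each $c(\varphi,\cdot)$ is H\"older continuous and
\[ c(\varphi\varphi',z)=c(\varphi,\varphi'z)+c(\varphi',z). \]

\begin{introthm}\label{thm:C}
Let $S$ be large. Every H\"older cocycle $c\colon\Gamma\times\PML\to\RR$ has the form
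\[ c(\varphi,[\xi])=\kappa\log\frac{\ell_b(\varphi\xi)}{\ell_b(\xi)}+\chi(\varphi)+u([\varphi\xi])-u([\xi]), \]
where $\kappa\in\RR$, $\chi\colon\Gamma\to\RR$ is a homomorphism, and $u\colon\PML\to\RR$ is continuous.
\end{introthm}

This fails in complexity one, where $\Gamma$ may be free and a cocycle can be prescribed arbitrarily on a basis. Theorem \ref{thm:C} is an analogue of the cocycle rigidity of Katok and Spatzier in higher rank \cite{KS94}. It also characterizes the Thurston measure class.

\begin{introcor}\label{cor:D}
Let $S$ be large. Let $\nu$ be an $\mcg$--quasi-invariant probability measure on $\PML$ that gives full mass to the filling laminations. If its logarithmic Radon--Nikodym derivatives are H\"older continuous, then $\nu$ lies in the Thurston measure class.
\end{introcor}

The rigidity comes from the segments contained in stars. Let $\psi_1,\psi_2$ be pseudo-Anosov on disjoint subsurfaces, with invariant laminations $\lambda_j^\pm$. The points $\psi_1^m\psi_2^ny$ approach the segment joining $[\lambda_1^+]$ to $[\lambda_2^+]$, and in the limit they remember only the ratio $\ell_y(\lambda_1^-)/\ell_y(\lambda_2^-)$. Under (i), this forces the normalized distance from $\psi_j^{-n}b$ to $y$ to converge to $\kappa\log\ell_y(\lambda_j^-)+f(y)$, with $\kappa$ and $f$ independent of $j$. Chains of disjoint subsurfaces then give the same $\kappa$ and $f$ for a dense set of laminations. Finally, we show that these limit functions determine a length metric.

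Comparing the limits attached to commuting elements is a familiar technique for abelian Anosov actions \cite{KNT00}. Chains of product regions are the source of thickness in \cite{BDM09,BM08}. We do not know whether continuity alone suffices in Theorem \ref{thm:A}, or whether that theorem holds for the six surfaces of complexity at least two that are not large.

Section \ref{sec:background} collects the results we quote. Theorem \ref{thm:C} and Corollary \ref{cor:D} are proved in Section \ref{sec:cocycles}, Theorem \ref{thm:A} in Section \ref{sec:thurston}, and Theorem \ref{thm:B} in Section \ref{sec:symmetric}.

\section{Preliminaries}\label{sec:background}

General references for this section are \cite{FLP79,PH92,FM12}. A \emph{curve} is an isotopy class of essential simple closed curves. Measured laminations have compact support, and $\ML^*=\ML\setminus\{0\}$. Every $\Gamma$--orbit in $\PML$ is dense.

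\subsection*{Metrics}
A \emph{metric} $d$ on $\T$ satisfies all the usual axioms except possibly symmetry. We require that $\bar d(x,y)=d(x,y)+d(y,x)$ induce the usual topology, so $d$ is continuous. We call $d$ \emph{proper} if closed $\bar d$--balls are compact. It is a \emph{length metric} if $d(x,y)$ is the infimum of the lengths of continuous paths from $x$ to $y$.

\subsection*{The Thurston compactification}
Mapping classes act so that $\ell_{\varphi x}(\varphi\lambda)=\ell_x(\lambda)$. For $\xi\in\ML^*$ write $\ell_\xi=i(\xi,\cdot)$. Following \cite{Wal14}, for $z$ in $\T$ or $\ML^*$ set
\[ P_b=\{\lambda\in\ML:\ell_b(\lambda)=1\},\qquad Q(z)=\max_{P_b}\ell_z,\qquad L_z=\ell_z/Q(z). \]
Then $L_z$ is defined for every $z\in\TC$, and the metric
\[ \rho(z,w)=\max_{P_b}|L_z-L_w| \]
induces the topology of $\TC$. H\"older continuity always refers to $\rho$. For nonzero vectors in a normed space,
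\begin{equation}\label{eq:normalize}
\left\|\frac{v}{\|v\|}-\frac{v'}{\|v'\|}\right\|\le\frac{2\|v-v'\|}{\|v'\|}.
\end{equation}
It follows that the bi-Lipschitz class of $\rho$ does not depend on $b$.

\subsection*{The Thurston metric}
For $d=\dL$ we have
\begin{equation}\label{eq:walsh}
\Phi^{\mathrm{Th}}_z(x)=\log\max_{\lambda\in P_b}\frac{L_z(\lambda)}{\ell_x(\lambda)}.
\end{equation}
For fixed $x$, the maximum is a positive $\rho$--Lipschitz function of $z\in\TC$. Hence $\Phi_z^{\mathrm{Th}}(x)$ is Lipschitz in $z$.

\begin{theorem}[\cite{Thu86,Ker85,PT07}]\label{thm:facts}
The Thurston metric is proper and geodesic, and the following hold.
\begin{itemize}
\item[(i)] The balls $\{y:\dL(x,y)\le R\}$ are compact.
\item[(ii)] For $x\ne y$, the measured laminations maximizing $\ell_y/\ell_x$ are all supported in one geodesic lamination.
\item[(iii)] The differential of $x\mapsto\log\ell_x(\lambda)$ is jointly continuous in $(x,\lambda)\in\T\times\ML^*$. For each nonzero tangent vector at $x$, there is a $\lambda$ for which it is positive on that vector.
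\end{itemize}
\end{theorem}

\subsection*{Dehn--Thurston coordinates}
Given a pants decomposition, a measured lamination has an intersection coordinate and a twist coordinate at each pants curve. We call this pair a \emph{block}. Identifying the set of values of each block piecewise linearly with $\RR^2$ gives a homogeneous homeomorphism $\ML\cong\RR^{6g-6+2p}$. We write $|\cdot|$ for the Euclidean norm, and use three facts.
\begin{itemize}
\item[(D1)] Mapping classes and changes of coordinates are linear on each cone of a finite polyhedral fan \cite{PH92}.
\item[(D2)] Suppose $\varphi$ is supported in a subsurface $Y$ bounded by pants curves. Then $\varphi$ changes only the blocks inside $Y$ and the twist coordinates of $\partial Y$. The new values of the former, and the increments of the latter, depend only on the blocks inside $Y$ and the intersection coordinates of $\partial Y$ \cite{PH92}.
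\item[(D3)] The function $L_z$ is Lipschitz on $\ML$, uniformly for $z$ in a compact subset of $\T$ \cite{Thu86,LuS02}, and uniformly for $z\in\PML$ \cite{Ree81,LuS04}.
\end{itemize}

\subsection*{Iteration of mapping classes}
Call $\psi\in\mcg$ a \emph{small pseudo-Anosov} if it is pseudo-Anosov on an essential connected subsurface $Y$ of complexity one and is the identity outside $Y$. We call $Y$ its \emph{support}. There are $K>1$ and measured laminations $\lambda^\pm$ filling $Y$ such that $\psi\lambda^\pm=K^{\pm1}\lambda^\pm$ and $i(\lambda^+,\lambda^-)=1$. For every curve $\gamma$,
\begin{equation}\label{eq:pA}
K^{-n}\psi^n\gamma\longrightarrow i(\gamma,\lambda^-)\,\lambda^+ ;
\end{equation}
see \cite[Appendix]{Iva92}. The data attached to an element $\psi_j$ are written $Y_j$, $K_j$, $\lambda_j^\pm$, and we put $k_j=\log K_j$.

Let $\alpha,\beta$ be distinct disjoint curves, and let $m_n,m_n'\to+\infty$ with $m_n/m_n'\to s$. For every curve $\gamma$, the standard intersection estimate for multitwists \cite[Proposition 3.4]{FM12} gives
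\begin{equation}\label{eq:twist}
\frac1{m_n'}\big(T_\alpha^{m_n}T_\beta^{m_n'}\big)^{\pm1}\gamma\longrightarrow s\,i(\gamma,\alpha)\,\alpha+i(\gamma,\beta)\,\beta .
\end{equation}

\section{Cocycles at infinity}\label{sec:cocycles}

In this section $X$ is either $\T$ or $\PML$. The first case is needed for Theorem \ref{thm:A} and the second for Theorem \ref{thm:C}. For a small pseudo-Anosov $\psi$, set
\[ U_\psi=\{z\in X: L_z(\lambda^-)>0\}. \]
This set is open and dense in $X$, and equals $X$ when $X=\T$.

\subsection{Exponential convergence}
Piecewise linearity gives a rate of convergence in \eqref{eq:pA}.

\begin{lemma}\label{lem:rate}
For each small pseudo-Anosov $\psi$ there are $C>0$ and $\epsilon\in(0,1)$ such that
\[ \big|\psi^{-n}\mu-K^n\,i(\mu,\lambda^+)\lambda^-\big|\le CK^{(1-\epsilon)n}|\mu|\qquad\text{for all }\mu\in\ML,\ n\ge0. \]
\end{lemma}

\begin{proof}
Put $A=K^{-1}\psi^{-1}$ and $e=\lambda^-$, so that $Ae=e$. For every curve $\gamma$ we have $i(A^n\mu,\gamma)=i(\mu,K^{-n}\psi^n\gamma)$. By \eqref{eq:pA} and the continuity of $i$, it follows that $A^n\mu\to i(\mu,\lambda^+)e$ uniformly on compact sets. Let $D(\mu)$ be the Euclidean distance from $\mu$ to the ray $\RR_{\ge0}e$. Then
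\[ \epsilon_n:=\max_{|\mu|=1}D(A^n\mu)\longrightarrow0. \]

Choose $\delta>0$ so that the closed $\delta$--ball about $e$ meets only those closed cones of the fan of $A$ that contain $e$. Then $A$ is affine on each radius of this ball. The maps $A^n$ fix $e$ and are equicontinuous there. So there is $\eta>0$ such that $|A^n(e+v)-e|\le\delta$ for all $n\ge0$ and $|v|\le\eta$. By induction on $n$,
\[ A^n(e+tv)=(1-t)e+tA^n(e+v)\qquad\text{for }|v|\le\eta,\ 0\le t\le1. \]
If $v\perp e$ and $|v|=\eta$, the convexity of $D$ now gives
\[ D\big(A^n(e+tv)\big)\le t\,\epsilon_n|e+v|,\qquad\text{while}\qquad D(e+tv)=t\eta. \]
Every $\mu\ne0$ that is not a positive multiple of such a vector $e+tv$ makes a definite angle with $e$, so $D(\mu)$ is comparable to $|\mu|$. Hence $D(A^n\mu)\le C_0\epsilon_nD(\mu)$ for all $\mu$ and $n$, with $C_0$ independent of both.

Fix $n_0\ge1$ with $C_0\epsilon_{n_0}\le1/2$ and iterate. We get $D(A^n\mu)\le C_1\theta^n|\mu|$ for some $\theta<1$. Since $A$ is Lipschitz and fixes the ray pointwise,
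\[ |A^{n+1}\mu-A^n\mu|\le(1+\operatorname{Lip}A)\,D(A^n\mu). \]
Summing the tail of this series proves the lemma.
\end{proof}

When $\psi_1$ and $\psi_2$ have disjoint supports, define
\begin{equation}\label{eq:r}
r(z)=\log L_z(\lambda_1^-)-\log L_z(\lambda_2^-),\qquad z\in U_{\psi_1}\cap U_{\psi_2}.
\end{equation}
The domain of $r$ is invariant under $\psi_1^{\pm1}$ and $\psi_2^{\pm1}$. We have $r(\psi_1z)=r(z)+k_1$ and $r(\psi_2z)=r(z)-k_2$.

\begin{lemma}\label{lem:orbits}
Let $\psi,\psi_1,\psi_2$ be small pseudo-Anosovs, where $\psi_1$ and $\psi_2$ have disjoint supports.
\begin{itemize}
\item[(i)] The distance $\rho(\psi^nz,[\lambda^+])$ tends to $0$ exponentially fast, uniformly for $z$ in a compact subset of $U_\psi$.
\item[(ii)] If $z,w\in U_{\psi_1}\cap U_{\psi_2}$ and $r(z)=r(w)$, then there are $C,\epsilon>0$ such that
\[ \rho(\psi_1^m\psi_2^nz,\psi_1^m\psi_2^nw)\le C\max\{K_1^m,K_2^n\}^{-\epsilon}\qquad\text{for all }m,n\ge0. \]
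\end{itemize}
\end{lemma}

\begin{proof}
The function $L_{\varphi z}$ is the normalization of $L_z\circ\varphi^{-1}$. By Lemma \ref{lem:rate} and (D3), on $P_b$ we have
\[ L_z\circ\psi^{-n}=K^nL_z(\lambda^-)\,i(\lambda^+,\cdot)+O(K^{(1-\epsilon)n}). \]
So (i) follows from \eqref{eq:normalize}.

For (ii), put $\varphi=\psi_1^m\psi_2^n$ and $E=\max\{K_1^m,K_2^n\}$. Use a pants decomposition containing $\partial Y_1\cup\partial Y_2$. We claim that, uniformly for $\mu\in P_b$,
\begin{equation}\label{eq:two}
\varphi^{-1}\mu=K_1^m\,i(\mu,\lambda_1^+)\lambda_1^-+K_2^n\,i(\mu,\lambda_2^+)\lambda_2^-+O(E^{1-\epsilon}).
\end{equation}
The only nonzero block of $\lambda_j^-$ is the one inside $Y_j$. By (D2), the blocks of $\varphi^{-1}\mu$ inside $Y_1$ and $Y_2$ are those of $\psi_1^{-m}\mu$ and $\psi_2^{-n}\mu$, respectively. So Lemma \ref{lem:rate} gives \eqref{eq:two} in these two blocks. At any other pants curve, the intersection coordinate is that of $\mu$, and the twist coordinate $t$ satisfies
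\[ t(\varphi^{-1}\mu)=t(\psi_1^{-m}\mu)+t(\psi_2^{-n}\mu)-t(\mu). \]
Each term is $O(E^{1-\epsilon})$ by Lemma \ref{lem:rate}. This proves \eqref{eq:two}.

By (D3), on $P_b$ we therefore have
\[ L_z\circ\varphi^{-1}=i(\nu_z,\cdot)+O(E^{1-\epsilon}),\qquad \nu_z=K_1^mL_z(\lambda_1^-)\lambda_1^++K_2^nL_z(\lambda_2^-)\lambda_2^+. \]
As $Q(\nu_z)$ is comparable to $E$, inequality \eqref{eq:normalize} gives $\rho(\varphi z,[\nu_z])=O(E^{-\epsilon})$. The same holds for $w$, and $[\nu_z]=[\nu_w]$ because $r(z)=r(w)$.
\end{proof}

\subsection{Chains of commuting elements}
Two small pseudo-Anosovs $\psi_1,\psi_2$ are \emph{adjacent} if their supports are disjoint and $k_1/k_2$ is irrational.

\begin{lemma}\label{lem:connected}
If $S$ is large, there is a nonempty set $\cP\subset\Gamma$ of small pseudo-Anosovs that is closed under inversion and under conjugation by $\Gamma$, and whose adjacency graph is connected.
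\end{lemma}

\begin{proof}
Consider the graph whose vertices are the subsurfaces of complexity one, with edges given by disjointness. We first find an $\mcg$--invariant component $\cY$ that contains an edge. As in \cite{Put08}, we fix a vertex $Y_0$ and examine generators. It suffices to show that each generator moving $Y_0$ is supported in a subsurface $Y'\supset Y_0$ whose complement contains a vertex $W$. Indeed, $W$ is then disjoint from both $Y_0$ and its image.

If $g=0$, then $p\ge7$. Use the standard half-twists, and let $Y_0$ be a disk around the punctures $1,2,3$. Only the half-twist exchanging $3$ and $4$ moves $Y_0$. Take $Y'$ around $1,\dots,4$ and $W$ around $5,6,7$.

If $g\ge1$, let $Y_0$ be the first handle. Place the punctures in a disk that misses $Y_0$ and the Lickorish curves. By the Birman exact sequence, $\mcg$ is generated by the Lickorish twists, the half-twists in this disk, and, when $p\ge1$, the pushes of one puncture along $2g$ standard loops. Two kinds of generators move $Y_0$.
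\begin{itemize}
\item When $g\ge2$, the twist about the curve joining the first two handles. This curve and $Y_0$ lie in a two-holed torus $Y'$ whose complement is connected, of complexity $3g-7+p$.
\item When $p\ge1$, the two pushes through the first handle. They are supported in a neighborhood $Y'$ of the union of $Y_0$ with an arc to the puncture. The complement of $Y'$ is connected, of complexity $3g-6+p$.
\end{itemize}
In each case the complexity is positive because $S$ is large. So the component $\cY$ of $Y_0$ is as required.

Let $\cP$ be the set of small pseudo-Anosovs in $\Gamma$ whose support lies in $\cY$. The elements of $\Gamma$ supported in $W\in\cY$ act on the slopes of $W$ as a finite-index subgroup of $\mathrm{PSL}_2(\ZZ)$. So their dilatations include units of every real quadratic field. Units greater than $1$ in distinct real quadratic fields have incommensurable logarithms. Thus, if the supports of $\psi,\psi'\in\cP$ are both disjoint from $W$, some element of $\cP$ with support $W$ is adjacent to both. It follows that elements with the same support are connected to each other, and that every edge of $\cY$ comes from an adjacent pair. Hence $\cP$ is connected.
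\end{proof}

We fix such a set $\cP$. The repelling laminations of its elements form a $\Gamma$--invariant subset of $\PML$, which is therefore dense.

\subsection{Proof of Theorem \ref{thm:C}}
Let $c$ be a H\"older cocycle over $X$. It extends to a H\"older cocycle over the closure of $X$, which contains $\PML$. For $\psi\in\cP$ put $\tau_\psi=c(\psi,[\lambda^+])$ and
\[ u_\psi(z)=\lim_{n\to\infty}\big(c(\psi^n,z)-n\tau_\psi\big)=\sum_{n\ge0}\big(c(\psi,\psi^nz)-\tau_\psi\big),\qquad z\in U_\psi. \]
By Lemma \ref{lem:orbits}(i) the series converges locally uniformly, so $u_\psi$ is continuous. For $\varphi\in\Gamma$, expanding $c(\varphi\psi^n,z)$ in two ways gives
\[ c(\varphi\psi^n\varphi^{-1},\varphi z)+c(\varphi,z)=c(\varphi,\psi^nz)+c(\psi^n,z). \]
Hence $\tau_{\varphi\psi\varphi^{-1}}=\tau_\psi$ and
\begin{equation}\label{eq:conj}
u_{\varphi\psi\varphi^{-1}}(\varphi z)+c(\varphi,z)=u_\psi(z)+c(\varphi,[\lambda^+]).
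\end{equation}

\begin{proposition}\label{prop:key}
Let $S$ be large. There are $\kappa\in\RR$, a continuous function $u\colon X\to\RR$, and constants $a_\psi$ such that
\[ u_\psi(z)=\kappa\log L_z(\lambda^-)-u(z)+a_\psi\qquad\text{for all }\psi\in\cP,\ z\in U_\psi. \]
\end{proposition}

\begin{proof}
Let $\psi_1,\psi_2\in\cP$ be adjacent. Write $u_j=u_{\psi_j}$ and $U=U_{\psi_1}\cap U_{\psi_2}$, and let $r$ be as in \eqref{eq:r}.

\emph{Step 1: $u_1-u_2$ is a function of $r$.}
Suppose $z,w\in U$ and $r(z)=r(w)$. Put $\Delta(\varphi)=c(\varphi,z)-c(\varphi,w)$. Then
\[ \Delta(\psi_1^n\psi_2^n)-\Delta(\psi_1^n)=\sum_{j=0}^{n-1}\Big(c(\psi_2,\psi_1^n\psi_2^jz)-c(\psi_2,\psi_1^n\psi_2^jw)\Big). \]
By Lemma \ref{lem:orbits}(ii), the $n$ terms are exponentially small in $n$, uniformly in $j$. So the sum tends to $0$. In the same way $\Delta(\psi_1^n\psi_2^n)-\Delta(\psi_2^n)\to0$. Since $\Delta(\psi_j^n)\to u_j(z)-u_j(w)$, we obtain $u_1(z)-u_2(z)=u_1(w)-u_2(w)$. Thus $u_1-u_2=H\circ r$ for a function $H$ on $r(U)$.

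\emph{Step 2: $H$ is affine.}
There is a path $[0,1]\to U$ along which $r$ is not constant. If $X=\T$, join $b$ to $\psi_1b$. If $X=\PML$, use $r([s\lambda_1^++\lambda_2^+])=\log s$. Composing the path with $r$ gives a quotient map from $[0,1]$ onto a nondegenerate interval, so $H$ is continuous on that interval.

The elements $\psi_1$ and $\psi_2$ commute. Applying \eqref{eq:conj} to both of them, with $\varphi=\psi_1$ and then $\varphi=\psi_2$, gives
\begin{align*}
H(t+k_1)-H(t)&=c(\psi_1,[\lambda_1^+])-c(\psi_1,[\lambda_2^+]),\\
H(t-k_2)-H(t)&=c(\psi_2,[\lambda_1^+])-c(\psi_2,[\lambda_2^+]).
\end{align*}
The group $\ZZ k_1+\ZZ k_2$ is dense in $\RR$ and preserves $r(U)$. Therefore $r(U)=\RR$ and $H$ is continuous everywhere. Set
\begin{equation}\label{eq:kappa}
\kappa_{12}=\frac{\tau_{\psi_1}-c(\psi_1,[\lambda_2^+])}{k_1}.
\end{equation}
The function $H(t)-\kappa_{12}t$ is continuous and $k_1$--periodic, hence bounded. Its increment under translation by $k_2$ is constant, hence zero. So it has a dense group of periods and is constant. We conclude that
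\begin{equation}\label{eq:edge}
u_1-u_2=\kappa_{12}\,r+\text{const}\qquad\text{on }U.
\end{equation}
Exchanging the indices shows that $\kappa_{21}=\kappa_{12}$.

\emph{Step 3: the slope is the same for all adjacent pairs.}
Let $\psi_3\in\cP$ also be adjacent to $\psi_1$. For $j=2,3$ choose a nonperipheral curve $\alpha_j$ in $Y_j$. If $i(\alpha_2,\lambda_3^-)>0$, put $\xi=\alpha_2$. Otherwise $\alpha_2$ is disjoint from $Y_3$, and we put $\xi=\alpha_2+\alpha_3$. In both cases $\psi_1\xi=\xi$, and $i(\xi,\lambda_j^-)>0$ for $j=2,3$.

Since $\psi_1$ fixes $\xi$ and commutes with $\psi_j$, the cocycle identity gives $c(\psi_1,[\psi_j^n\xi])=c(\psi_1,[\xi])$. Letting $n\to\infty$, we get
\[ c(\psi_1,[\lambda_2^+])=c(\psi_1,[\xi])=c(\psi_1,[\lambda_3^+]). \]
So $\kappa_{12}=\kappa_{13}$ by \eqref{eq:kappa}. By Lemma \ref{lem:connected}, all adjacent pairs have the same slope $\kappa$.

\emph{Step 4: gluing.}
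Define $v_\psi(z)=\kappa\log L_z(\lambda^-)-u_\psi(z)$ on $U_\psi$. Join any two elements $\psi,\psi'\in\cP$ by a path in the adjacency graph. By \eqref{eq:edge}, $v_\psi-v_{\psi'}$ is constant on a finite intersection of open dense sets. By continuity it is constant on $U_\psi\cap U_{\psi'}$.

Choose $z_0$ lying in every $U_\psi$, which is possible by the Baire category theorem. The functions $v_\psi-v_\psi(z_0)$ agree on overlaps. The sets $U_\psi$ cover $X$, since the repelling laminations are dense and $L_z\not\equiv0$. So these functions glue to the required function $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $X=\PML$, and fix $\psi\in\cP$ and $\varphi\in\Gamma$. The repelling lamination of $\varphi\psi\varphi^{-1}$ is a multiple of $\varphi\lambda^-$, and
\[ L_{\varphi\xi}(\varphi\lambda^-)=L_\xi(\lambda^-)\,Q(\xi)/Q(\varphi\xi). \]
Substituting Proposition \ref{prop:key} into \eqref{eq:conj} gives
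\[ c(\varphi,[\xi])=\kappa\log\frac{Q(\varphi\xi)}{Q(\xi)}+u([\varphi\xi])-u([\xi])+\chi(\varphi) \]
on $U_\psi$, with $\chi(\varphi)$ independent of $\xi$. By density this holds on all of $\PML$. All the other terms are cocycles, so $\chi$ is a homomorphism. Finally, add the continuous function $\kappa\log(Q/\ell_b)$ to $u$.
\end{proof}

\subsection{Application to measures}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Write $\nu(\varphi E)=\int_Ee^{c(\varphi,\cdot)}d\nu$ with $c(\varphi,\cdot)$ H\"older. Orbits are dense, so $\nu$ has full support and $c$ satisfies the cocycle identity everywhere. Apply Theorem \ref{thm:C}. Here $\chi=0$, because $\mcg$ has finite abelianization. So $\nu'=e^{-u}\nu$ satisfies
\[ \nu'(\varphi E)=\int_E\big(\ell_b(\varphi\xi)/\ell_b(\xi)\big)^\kappa\,d\nu'. \]
Taking $E=\PML$ and high powers of a pseudo-Anosov shows that $\kappa\le0$. There is no invariant probability measure on $\PML$, so $\kappa<0$.

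With $t=\log\ell_b(\xi)$, the measure $e^{-\kappa t}\,dt\,d\nu'$ on $\ML$ is thus locally finite, invariant, and carried by the filling laminations. Any such measure is a multiple of the Thurston measure \cite{LM08,Ham09}.
\end{proof}

\section{Thurston metric}\label{sec:thurston}

\subsection{Calibrated functions}
Identify $\T$ with a Euclidean space by logarithmic Fenchel--Nielsen coordinates, and let $d$ be a length metric on $\T$. The following terminology is borrowed from weak KAM theory.

\begin{definition}
A function $F\colon\T\to\RR$ is \emph{calibrated} for $d$ if
\begin{itemize}
\item[(a)] $F(y)-F(x)\le d(x,y)$ for all $x,y$, and
\item[(b)] for every $y$, every Euclidean sphere centered at $y$ contains a point $x$ with $F(y)-F(x)=d(x,y)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:calibrated}
Pointwise limits of calibrated functions are calibrated. If $x_n$ leaves every compact set and $d(x_n,\cdot)-a_n\to F$ pointwise for some constants $a_n$, then $F$ is calibrated.
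\end{lemma}

\begin{proof}
Functions satisfying (a) are equicontinuous, so pointwise convergence is locally uniform. The first assertion then follows from the compactness of spheres.

The functions $d(x_n,\cdot)$ satisfy (a). Let $\Sigma$ be a sphere centered at $y$. For large $n$, every path from $x_n$ to $y$ crosses $\Sigma$, so $d(x_n,y)=d(x_n,w_n)+d(w_n,y)$ for some $w_n\in\Sigma$. Any limit point of the $w_n$ gives (b) for $F$.
\end{proof}

The next proposition passes from asymptotic information to an exact formula. It does not use invariance.

\begin{proposition}\label{prop:recognition}
Let $\kappa>0$ and let $f\colon\T\to\RR$ be continuous. Suppose that
\[ F_\lambda(y)=\kappa\log\ell_y(\lambda)+f(y) \]
is calibrated for $d$ for every $\lambda\in\ML^*$. Then $d(x,y)=\kappa\,\dL(x,y)+f(y)-f(x)$.
\end{proposition}

\begin{proof}
Put $d'(x,y)=\big(d(x,y)-f(y)+f(x)\big)/\kappa$. This function is continuous and satisfies the triangle inequality, and (a) gives $d'\ge\dL$. For the opposite inequality, fix $x\in\T$ and $\eta\in(0,1)$.

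\begin{claim*}
For every $w\ne x$ there is $w'\ne w$ such that $\dL(x,w')\le\dL(x,w)-(1-\eta)\,d'(w',w)$.
\end{claim*}

For $\mu\in P_b$ put $h_\mu(z)=\log\big(\ell_z(\mu)/\ell_x(\mu)\big)$, so that $\dL(x,\cdot)=\max_\mu h_\mu$. Let $M\subset P_b$ be the compact set of maximizers at $w$. By Theorem \ref{thm:facts}(ii), the elements of $M$ are supported in one geodesic lamination. That lamination carries finitely many ergodic measures in $P_b$. Let $\mu_1,\dots,\mu_l$ be those that lie in $M$. Since length is additive, every element of $M$ is a convex combination of the $\mu_j$. Set $\lambda=\mu_1+\dots+\mu_l$.

By (b) for $F_\lambda$, there are points $w'\ne w$ arbitrarily close to $w$ with
\[ d'(w',w)=\log\frac{\ell_w(\lambda)}{\ell_{w'}(\lambda)}\le\dL(w',w)\le d'(w',w). \]
Call this common value $s$. We have $\ell_w(\mu_j)\le e^s\ell_{w'}(\mu_j)$ for each $j$, with equality after summing over $j$. So equality holds for each $j$, and
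\begin{equation}\label{eq:onM}
h_\mu(w)-h_\mu(w')=s\qquad\text{for all }\mu\in M.
\end{equation}

By Theorem \ref{thm:facts}(iii), there is $a>0$ such that $\dL(z,w)\ge a|z-w|$ for $z$ near $w$. The same statement gives an open neighborhood $N$ of $M$ in $P_b$, and a Euclidean ball $B$ about $w$, with the following property. For each $\mu\in N$ there is $\mu_0\in M$ such that the differentials of $h_\mu$ and $h_{\mu_0}$ differ by at most $\eta a$ on $B$. So if $w'$ is close enough to $w$, then \eqref{eq:onM} gives, for all $\mu\in N$,
\[ h_\mu(w')\le h_\mu(w)-s+\eta a|w-w'|\le\dL(x,w)-(1-\eta)s. \]
On the compact set $P_b\setminus N$, the values $h_\mu(w)$ are smaller than $\dL(x,w)$ by a definite amount. So the bound $h_\mu(w')\le\dL(x,w)-(1-\eta)s$ holds there too, once $w'$ is close enough to $w$. Taking the maximum over $\mu$ proves the claim.

Now fix $y$ and consider
\[ E=\big\{w\in\T:\ \dL(x,w)+(1-\eta)\,d'(w,y)\le\dL(x,y)\big\}. \]
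This set is closed and contains $y$. Since $d'\ge0$, it is compact by Theorem \ref{thm:facts}(i). Let $w$ minimize $\dL(x,\cdot)$ on $E$. If $w\ne x$, the point $w'$ given by the claim lies in $E$, by the triangle inequality for $d'$. It also satisfies $\dL(x,w')<\dL(x,w)$, which is a contradiction. So $x\in E$, that is, $(1-\eta)\,d'(x,y)\le\dL(x,y)$. Let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
If (ii) holds, then $\Phi_z(x)=\kappa\,\Phi_z^{\mathrm{Th}}(x)-f(x)+f(b)$. By \eqref{eq:walsh}, this is a Lipschitz function of $z\in\TC$, so (i) holds.

Assume (i). By invariance of $d$,
\[ c(\varphi,z)=d(b,\varphi z)-d(b,z)=\Phi_z(\varphi^{-1}b) \]
is a H\"older cocycle over $X=\T$. Let $\kappa$ and $u$ be given by Proposition \ref{prop:key}, and define the continuous function
\[ f(z)=d(b,z)-\kappa\log Q(z)-u(z). \]
For $\psi\in\cP$ we have $d(\psi^{-n}b,z)=c(\psi^n,z)+d(b,z)$. Therefore
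\begin{equation}\label{eq:G}
G_\psi(z):=\lim_{n\to\infty}\big(d(\psi^{-n}b,z)-n\tau_\psi\big)=\kappa\log\ell_z(\lambda^-)+f(z)+a_\psi .
\end{equation}
By Lemma \ref{lem:calibrated}, $G_\psi$ is calibrated. The repelling laminations of elements of $\cP$ are dense in $\PML$. So, by the same lemma, $\kappa\log\ell_z(\lambda)+f(z)$ is a calibrated function of $z$ for every $\lambda\in\ML^*$.

Next we show that $\kappa>0$. Fix $\psi\in\cP$. The definition of $G_\psi$ gives $G_\psi(\psi z)=G_\psi(z)+\tau_\psi$. Apply this to $\psi$ at $z=b$ and to $\psi^{-1}$ at $z=\psi b$. By \eqref{eq:G},
\[ \tau_\psi=\kappa\log K+f(\psi b)-f(b),\qquad \tau_{\psi^{-1}}=\kappa\log K+f(b)-f(\psi b). \]
Hence
\[ \bar d(b,\psi^nb)=d(\psi^{-n}b,b)+d(\psi^nb,b)=2n\kappa\log K+O(1). \]
The left side tends to infinity because $d$ is proper. So $\kappa>0$, and Proposition \ref{prop:recognition} gives (ii).

Finally, both $d$ and $\dL$ are $\Gamma$--invariant, so $f\circ\varphi-f$ is constant for each $\varphi\in\Gamma$. These constants define a homomorphism $\Gamma\to\RR$, which vanishes when $\Gamma=\mcg$. \qed

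\begin{remark}
In Theorems \ref{thm:A} and \ref{thm:C}, H\"older continuity can be weakened to Dini continuity. The proofs use only that an increasing modulus of continuity $\omega$ satisfies $\sum_n\omega(C\theta^n)<\infty$ for $0<\theta<1$, together with the consequence $n\,\omega(C\theta^n)\to0$.
\end{remark}

\section{Symmetric metrics}\label{sec:symmetric}

For a symmetric metric, continuity at infinity can be used in both variables. This replaces the summation in Proposition \ref{prop:key}, and it lets us work with Dehn twists.

Let $S$ and $d$ be as in Theorem \ref{thm:B}, and suppose that each function $z\mapsto\Phi_z(x)$ extends continuously to $\TC$. Write $\Phi_\xi(x)$ for its value at $[\xi]\in\PML$, and put
\[ h_\xi(x)=\log\frac{\ell_x(\xi)}{\ell_b(\xi)}. \]
For $\varphi\in\Gamma$ we have
\begin{equation}\label{eq:equiv}
\Phi_{\varphi\xi}(x)=\Phi_\xi(\varphi^{-1}x)-\Phi_\xi(\varphi^{-1}b),\qquad h_{\varphi\xi}(x)=h_\xi(\varphi^{-1}x)-h_\xi(\varphi^{-1}b).
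\end{equation}

\begin{lemma}\label{lem:pair}
For distinct disjoint curves $\alpha,\beta$, there is a unique $\kappa_{\alpha\beta}\in\RR$ with
\[ \Phi_\alpha-\Phi_\beta=\kappa_{\alpha\beta}(h_\alpha-h_\beta). \]
\end{lemma}

\begin{proof}
Put
\[ r=h_\alpha-h_\beta,\qquad \zeta(t)=e^t\ell_b(\alpha)\,\alpha+\ell_b(\beta)\,\beta,\qquad q_x(t)=\Phi_{\zeta(t)}(x). \]
The function $q_x$ is continuous, with limits $\Phi_\alpha(x)$ at $+\infty$ and $\Phi_\beta(x)$ at $-\infty$.

Given $t$, choose $\varphi_n=T_\alpha^{m_n}T_\beta^{m_n'}\in\Gamma$ with $m_n,m_n'\to+\infty$ and $m_n/m_n'\to e^t$. By \eqref{eq:twist}, for each $y\in\T$ both $\varphi_ny$ and $\varphi_n^{-1}y$ converge to $[\zeta(t+r(y))]$. Symmetry and invariance of $d$ give
\[ \Phi_{\varphi_ny}(x)-\Phi_{\varphi_nb}(x)=\Phi_{\varphi_n^{-1}x}(y)-\Phi_{\varphi_n^{-1}b}(y), \]
since both sides equal $d(x,\varphi_ny)-d(b,\varphi_ny)-d(x,\varphi_nb)+d(b,\varphi_nb)$. In the limit,
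\[ q_x(t+r(y))-q_x(t)=q_y(t+r(x))-q_y(t). \]
Integrate over $t\in[-R,R]$ and let $R\to\infty$. We obtain
\[ r(y)\big(\Phi_\alpha(x)-\Phi_\beta(x)\big)=r(x)\big(\Phi_\alpha(y)-\Phi_\beta(y)\big). \]
Fixing $y$ with $r(y)\ne0$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:symmetric}
There are $\kappa\ge0$ and a continuous function $f\colon\T\to\RR$ such that $\Phi_\xi=\kappa h_\xi+f$ for all $\xi\in\ML^*$.
\end{proposition}

\begin{proof}
Note that $\kappa_{\alpha\beta}=\kappa_{\beta\alpha}$. Let $\beta$ and $\gamma$ be distinct neighbors of $\alpha$ in the curve graph. We show that $\kappa_{\alpha\beta}=\kappa_{\alpha\gamma}$.

If $\beta$ and $\gamma$ are disjoint, Lemma \ref{lem:pair} gives
\[ \kappa_{\alpha\beta}(h_\alpha-h_\beta)+\kappa_{\beta\gamma}(h_\beta-h_\gamma)+\kappa_{\gamma\alpha}(h_\gamma-h_\alpha)=0. \]
The three lengths are independent Fenchel--Nielsen coordinates, so the three constants agree.

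If $\beta$ and $\gamma$ intersect, let $\varphi\in\Gamma$ be a nontrivial power of $T_\gamma$. It fixes $\alpha$, so \eqref{eq:equiv} gives $\Phi_\alpha-\Phi_{\varphi^n\beta}=\kappa_{\alpha\beta}(h_\alpha-h_{\varphi^n\beta})$. Since $[\varphi^n\beta]\to[\gamma]$, we again get $\kappa_{\alpha\gamma}=\kappa_{\alpha\beta}$.

The curve graph is connected, so all the constants equal one number $\kappa$. Thus $f=\Phi_\alpha-\kappa h_\alpha$ does not depend on the curve $\alpha$. It is continuous because $\Phi_\alpha$ is $1$--Lipschitz for $d$. Curves are dense in $\PML$, so $\Phi_\xi=\kappa h_\xi+f$ for every $\xi$.

To find the sign of $\kappa$, let $\psi\in\Gamma$ be pseudo-Anosov on all of $S$, with $\psi\lambda^\pm=K^{\pm1}\lambda^\pm$ and $K>1$. Put $d_n=d(b,\psi^nb)=d(b,\psi^{-n}b)$. Since $\psi^{\pm n}b\to[\lambda^\pm]$,
\[ \Phi_{\lambda^+}(\psi^{-1}b)=\lim(d_{n+1}-d_n)=:\tau,\qquad \Phi_{\lambda^-}(\psi^{-1}b)=\lim(d_{n-1}-d_n)=-\tau. \]
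Here $\tau=\lim d_n/n\ge0$. On the other hand, $h_{\lambda^\pm}(\psi^{-1}b)=\pm\log K$. Subtracting gives $2\tau=2\kappa\log K$, so $\kappa\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We must show that $\kappa=0$ in Proposition \ref{prop:symmetric}. Suppose $\kappa>0$. Since $d$ is symmetric, each $\Phi_\xi$ is a limit of functions $d(z_n,\cdot)-d(z_n,b)$ with $z_n\to[\xi]$. So $\Phi_\xi=\kappa h_\xi+f$ is calibrated, by Lemma \ref{lem:calibrated}. Proposition \ref{prop:recognition} then gives
\[ d(x,y)=\kappa\,\dL(x,y)+f(y)-f(x). \]
Hence $\Phi_\xi=\kappa\,\Phi_\xi^{\mathrm{Th}}-f+f(b)$. Comparing the two expressions for $\Phi_\xi$, we get
\begin{equation}\label{eq:contra}
\Phi_\alpha^{\mathrm{Th}}-\Phi_\beta^{\mathrm{Th}}=h_\alpha-h_\beta
\end{equation}
for all curves $\alpha$ and $\beta$.

Take $\alpha$ and $\beta$ to be distinct curves of a pants decomposition. Let $x_n$ have $\ell_{x_n}(\alpha)=e^{-n}$, with all other Fenchel--Nielsen coordinates fixed. At $x_n$, the right side of \eqref{eq:contra} is $-n+O(1)$.

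A fixed curve crossing $\alpha$ has length $O(n)$ on $x_n$, so \eqref{eq:walsh} gives $\Phi_\alpha^{\mathrm{Th}}(x_n)\ge-\log n-O(1)$. The curve $\beta$ has a collar of fixed width, so $i(\beta,\cdot)/\ell_{x_n}(\cdot)$ is uniformly bounded and $\Phi_\beta^{\mathrm{Th}}(x_n)\le O(1)$. Thus the left side of \eqref{eq:contra} is at least $-\log n-O(1)$ at $x_n$. This is a contradiction for large $n$. Therefore $\kappa=0$, and $\Phi_\xi=f$ for every $[\xi]\in\PML$. \qed

\end{document}
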